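\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\EP}{\mathcal{EP}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\eqv}[2]{\mathrel{{}_{#1}{\sim}_{#2}}}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ld}{\ell^\dagger}
\newcommand{\md}{m^\dagger}

\begin{document}
\title[Plethystic isomorphisms and $\beta$-numbers]{Plethystic isomorphisms for $\SL_2(\C)$ and differences of $\beta$-numbers}
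\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the natural representation of $\SL_2(\C)$ and write $\nabla^\lambda$ for the Schur functor of a partition $\lambda$. Paget and Wildon classified the isomorphisms $\nabla^\lambda\Sym^\ell E\cong\nabla^\mu\Sym^m E$ in which $\lambda$ and $\mu$ are conjugate, those in which they are complementary and $\ell=m$, and those in which $\mu$ is a rectangle. They also found all pairs of partitions admitting three such isomorphisms. We give short proofs of these four theorems, using the generating function for the differences of the $\beta$-numbers of a partition. Conjugate partitions arise as the two roots of a quadratic equation, and for a rectangle the generating function factorizes. The same method gives a short proof of the partial classification of Paget and Wildon for $\ell=m$.
\end{abstract}

\maketitle

\section{Introduction}

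Let $E=\C^2$, with its natural action of $\SL_2(\C)$. Hermite reciprocity is the isomorphism $\Sym^a\Sym^cE\cong\Sym^c\Sym^aE$. King \cite{King} and Manivel \cite{Manivel} placed it in a six-fold symmetry: the isomorphism class of $\nabla^{(a^b)}\Sym^{b+c-1}E$ is a symmetric function of $a$, $b$ and $c$. Paget and Wildon \cite{PW} went on to study the general \emph{plethystic isomorphism}
\begin{equation}\label{eq:iso}
\nabla^\lambda\Sym^\ell E\cong\nabla^\mu\Sym^mE,
\end{equation}
and proved converses to this symmetry and to two other results of King. The purpose of this note is to derive their four main theorems from a single identity, Proposition~\ref{prop:expand}, which is proved by multiplying out two brackets.

\subsection*{Main results}
We follow the notation of \cite{PW}, and quote its results by their numbers in the arXiv version of July 2019. A partition $\lambda$ has $\ell(\lambda)$ parts, largest part $a(\lambda)$ and conjugate $\lambda'$. Partitions are non-empty unless written as $\varnothing$.

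\begin{definition}
Let $\ell\ge\ell(\lambda)-1$ and $m\ge\ell(\mu)-1$. If \eqref{eq:iso} holds for representations of $\SL_2(\C)$, we write $\lambda\eqv{\ell}{m}\mu$ and call this an \emph{equivalence}. It is \emph{prime} if both inequalities are strict.
\end{definition}

These two inequalities are assumed whenever the notation is used. We allow $\ell$ or $m$ to be zero.

Let $R$ be the size of the Durfee square of $\lambda$. The east and south partitions of $\lambda$ are $\EP(\lambda)=(\lambda_1-\lambda_R,\ldots,\lambda_{R-1}-\lambda_R)$ and $\SP(\lambda)=\EP(\lambda')'$; these two may be empty. Directly from the definition,
\begin{equation}\label{eq:EP}
\EP(\lambda)=\SP(\lambda)'\iff \lambda_i'-\lambda_i\text{ is constant for }1\le i\le R.
\end{equation}
The first main theorem, in its strong form, is as follows.

\begin{theorem}[{\cite[Theorems 1.3 and 5.5]{PW}}]\label{thm:conj}
For distinct partitions $\lambda$ and $\mu$, each of the following conditions implies the others:
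\begin{itemize}
\item[(i)] $\lambda\eqv{\ell}{m}\mu$ for infinitely many pairs $(\ell,m)$;
\item[(ii)] $\lambda$ and $\mu$ have the same multiset of hook lengths, and for some $d\in\Z$, adding $d$ to each content of $\lambda$ gives the multiset of contents of $\mu$;
\item[(iii)] $\mu=\lambda'$ and $\EP(\lambda)=\SP(\lambda)'$.
\end{itemize}
When they hold, $d=\ell(\lambda)-\ell(\mu)$, and the pairs in \textup{(i)} are exactly $(\ell(\lambda)-1+k,\,\ell(\mu)-1+k)$ for $k\in\N_0$. If $\mu=\lambda'$ and \textup{(iii)} fails, then $\lambda\eqv{\ell}{m}\mu$ holds for no pair $(\ell,m)$.
\end{theorem}

The second shows that very few equivalences are needed to force this conclusion.

\begin{theorem}[{\cite[Theorem 1.4]{PW}}]\label{thm:multiple}
For partitions $\lambda$ and $\mu$, each of the following conditions implies the others:
\begin{itemize}
\item[(i)] $\lambda\eqv{\ell}{m}\mu$ is a prime equivalence for at least two pairs $(\ell,m)$;
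\item[(ii)] $\lambda\eqv{\ell}{m}\mu$ for at least three pairs $(\ell,m)$;
\item[(iii)] either $\mu=\lambda$, or $\mu=\lambda'$ and $\EP(\lambda)=\SP(\lambda)'$.
\end{itemize}
Moreover, $\lambda\eqv{n}{n}\mu$ for at least two values of $n$ if and only if $\lambda=\mu$.
\end{theorem}

For $r\ge\ell(\lambda)$, the complement of $\lambda$ in the $r\times a(\lambda)$ box is $\lambda^{\circ r}=(a(\lambda)-\lambda_r,\ldots,a(\lambda)-\lambda_1)$.

\begin{theorem}[{\cite[Theorem 1.5]{PW}}]\label{thm:comp}
Let $r\ge\ell(\lambda)$. The equivalence $\lambda\eqv{\ell}{\ell}\lambda^{\circ r}$ holds precisely when $\ell=r-1$ or $\lambda^{\circ r}=\lambda$.
\end{theorem}

The fourth theorem, again in its strong form, contains the six-fold symmetry and its converse.

\begin{theorem}[{\cite[Theorems 1.6 and 8.1]{PW}}]\label{thm:rect}
Let $a,b,c\in\N$. We have $\lambda\eqv{\ell}{b+c-1}(a^b)$ if and only if, for some permutation $(a',b',c')$ of $(a,b,c)$, we have $\ell=b'+c'-1$ and deleting all columns of length $\ell+1$ from $\lambda$ leaves the rectangle $({a'}^{b'})$.
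\end{theorem}

We also recover the following result on equal degrees.

\begin{theorem}[{\cite[Theorem 1.10]{PW}}]\label{thm:equal}
Call a prime equivalence $\lambda\eqv{\ell}{\ell}\mu$ \emph{exceptional} if $\lambda$ is neither $\mu$ nor $\mu^{\circ(\ell+1)}$.
\begin{itemize}
\item[(a)] There are no exceptional equivalences with $\ell\le4$.
\item[(b)] For each $\ell\ge5$ there are infinitely many.
\end{itemize}
\end{theorem}

The invariant behind all the proofs can be seen in a small case.

\begin{example}
Take $\lambda=(3,1)$ and $\ell=2$. The $\beta$-numbers $\lambda_i+\ell+1-i$ are $5,2,0$, with differences $2,3,5$. For the empty partition the differences are $1,1,2$. Subtracting the generating functions of these multisets gives $t^5+t^3-2t$. For $\mu=(2,1,1)$ and $m=3$ the $\beta$-numbers are $5,3,2,0$, and the two lists of differences are $1,2,2,3,3,5$ and $1,1,1,2,2,3$. Again we get $t^5+t^3-2t$. By Proposition~\ref{prop:criterion} below, $(3,1)\eqv{2}{3}(2,1,1)$; this is the case $k=1$ of Theorem~\ref{thm:conj} for these partitions.
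\end{example}

\subsection{Outline}
In \S\ref{sec:background} we recall the character formula and prove two elementary lemmas. The invariant is defined in \S\ref{sec:invariant}, and expressed in terms of the generating function $C_\lambda$ of the contents of $\lambda$. In \S\ref{sec:basic} we see that two prime equivalences force $C_\lambda$ and $C_\mu$ to agree up to a power of the variable. The pairs $\{C_\lambda,C_{\lambda'}\}$ and $\{C_\mu,C_{\mu'}\}$ then have the same sum and the same product, so they coincide. This is the main step in \S\ref{sec:conj} and \S\ref{sec:multiple}, where Theorems~\ref{thm:conj} and~\ref{thm:multiple} are proved. The other three theorems are proved, in order, in \S\S\ref{sec:comp}--\ref{sec:equal}. The section on rectangles may be read directly after \S\ref{sec:invariant}.

We assume only the textbook facts stated in \S\ref{subsec:characters} and \S\ref{subsec:HCF}. The further results of \cite{PW} on $q$-binomial determinants, skew shapes, staircases, and two-row, two-column and hook partitions are not considered here.

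\subsection{Literature}
The isomorphisms in Theorems~\ref{thm:conj}, \ref{thm:comp} and~\ref{thm:rect} go back to King \cite{King}. They were also obtained by Cagliero and Penazzi \cite{CP} and, for rectangles, by Manivel \cite{Manivel}. Erickson and Hunziker \cite[Theorem 2.2]{EH} characterize the partitions in \eqref{eq:EP} by equalities between dimensions of modules labelled by $\lambda$ and $\lambda'$; see also Kumari \cite{Kumari}. Their argument reads the contents along the diagonal hooks, as does our Lemma~\ref{lemma:content}. In that setting the two partitions are conjugate by hypothesis. For plethystic isomorphisms over arbitrary fields see \cite{MW,GMSW}.

Several of our preliminary steps are taken from \cite{PW}, and are reproved below. Lemma~\ref{lemma:unique} and Proposition~\ref{prop:criterion} are forms of Lemma~3.2 and Theorem~3.4(i) there. Subtracting two equivalences, comparing greatest exponents and counting removable boxes are ideas from \S6, Proposition~4.7 and Lemma~4.4 of that paper. Proposition~\ref{prop:expand} is related to a known formula for hook lengths; see Remark~\ref{remark:hooks}.

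The simplification lies in the classification arguments. In \cite[Lemmas 5.3 and 5.4]{PW}, conjugacy is deduced from two inductions on Young diagrams, the second after a comparison of hook lengths region by region. We use the quadratic equation in Proposition~\ref{prop:quadratic} instead. The converse for rectangles is proved in \cite[\S8.3]{PW} by finding six types of piecewise-linear graph and comparing them in pairs. We obtain both directions from the factorization~\eqref{eq:rect}. Finally, the construction for Theorem~\ref{thm:equal}(b) is verified in \cite[\S11.2]{PW} by computer for small $\ell$ and by a long calculation in general. We apply a standard device from the theory of homometric sets~\cite{RS}.

\section{Background}\label{sec:background}

We work in the integral domain $\Z[q,q^{-1}]$ and its field of fractions. Set
\[ t=q^2,\qquad \qn{n}=q^n-q^{-n},\qquad \ol{f}(q)=f(q^{-1}). \]
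For $\ell\ge\ell(\lambda)-1$, the \emph{$\beta$-numbers} of $\lambda$ are $\beta_i=\lambda_i+\ell+1-i$, for $1\le i\le\ell+1$. They are strictly decreasing.

\subsection{Characters}\label{subsec:characters}
A finite-dimensional polynomial representation of $\SL_2(\C)$ is determined up to isomorphism by the trace of $\mathrm{diag}(q,q^{-1})$, regarded as a Laurent polynomial in $q$ \cite[Lecture 11]{FH}. The trace of $g\in\GL(V)$ on $\nabla^\lambda V$ is the Schur polynomial $s_\lambda$ evaluated at the eigenvalues of $g$ \cite[Theorem 6.3]{FH}. Hence $\nabla^\lambda\Sym^\ell E$ has character
\[ \chi_{\lambda,\ell}=s_\lambda(q^\ell,q^{\ell-2},\ldots,q^{-\ell}). \]
We have $s_\lambda(x_1,\ldots,x_{\ell+1})=\det(x_j^{\beta_i})/\det(x_j^{\ell+1-i})$ by \cite[Theorem 7.15.1]{Stanley}. In our specialization, row $i$ of the numerator is $(y_i^\ell,y_i^{\ell-2},\ldots,y_i^{-\ell})$ with $y_i=q^{\beta_i}$. By Vandermonde's formula the determinant is $\prod_{i<j}(y_i/y_j-y_j/y_i)$. The denominator is the case $\lambda=\varnothing$, and so
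\begin{equation}\label{eq:Weyl}
\chi_{\lambda,\ell}=\prod_{1\le i<j\le\ell+1}\frac{\qn{\beta_i-\beta_j}}{\qn{j-i}}.
\end{equation}

\begin{lemma}\label{lemma:unique}
A finite product $\prod_{n\ge1}\qn{n}^{e_n}$ with $e_n\in\Z$ determines the exponents $e_n$.
\end{lemma}

\begin{proof}
It suffices to show that the product is not $1$ if some $e_n$ is non-zero. Take the greatest such $n$. At $q=\exp(\pi\mathrm{i}/n)$ we have $\qn{n}=0$ and $\qn{k}\ne0$ for $1\le k<n$. Hence the product has a zero or a pole there.
\end{proof}

\subsection{Contents}
The box $(i,j)$ of the Young diagram $[\lambda]$ has \emph{content} $j-i$. Let
\[ C_\lambda=\sum_{(i,j)\in[\lambda]}t^{j-i}. \]
Transposing the diagram shows that $C_{\lambda'}=\ol{C_\lambda}$.

\begin{lemma}\label{lemma:content}
The polynomial $C_\lambda$ determines $\lambda$. If $\lambda$ has Durfee square of size $R$ and $d\in\Z$, then $t^dC_\lambda=C_{\lambda'}$ if and only if $\lambda_i'-\lambda_i=d$ for $1\le i\le R$.
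\end{lemma}

\begin{proof}
The hook on the box $(i,i)$ has one box of each content from $i-\lambda_i'$ to $\lambda_i-i$. Therefore
\[ (t-1)C_\lambda=\sum_{i=1}^Rt^{\lambda_i-i+1}-\sum_{i=1}^Rt^{i-\lambda_i'}. \]
In the first sum the exponents are positive and strictly decreasing; in the second they are non-positive and strictly increasing. Thus nothing cancels, and we can read off the first $R$ rows and columns of $\lambda$. These determine $\lambda$. Now multiply by $t^d$ and compare with the same formula for $\lambda'$. The terms with coefficient $1$ agree if and only if $\lambda_i+d=\lambda_i'$ for $1\le i\le R$, and those with coefficient $-1$ give the same condition.
\end{proof}

\subsection{The Hook Content Formula}\label{subsec:HCF}
Write $h_{(i,j)}$ for the hook length of $(i,j)\in[\lambda]$. Stanley's formula \cite[Theorem 7.21.2]{Stanley}, normalized so that both sides are invariant under $q\mapsto q^{-1}$, is
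\begin{equation}\label{eq:HCF}
\chi_{\lambda,\ell}=\prod_{(i,j)\in[\lambda]}\frac{\qn{\ell+1+j-i}}{\qn{h_{(i,j)}}}.
\end{equation}
We need it only because condition (ii) of Theorem~\ref{thm:conj} mentions hook lengths.

\section{A condition for plethystic isomorphism}\label{sec:invariant}

\begin{definition}
For $\ell\ge\ell(\lambda)-1$, let $B_{\lambda,\ell}=\sum_{i=1}^{\ell+1}t^{\beta_i}$. The \emph{difference polynomial} of $\lambda$ is
\begin{equation}\label{eq:D}
D_{\lambda,\ell}=B_{\lambda,\ell}\ol{B_{\lambda,\ell}}-B_{\varnothing,\ell}\ol{B_{\varnothing,\ell}}
=\sum_{i,j=1}^{\ell+1}\bigl(t^{\beta_i-\beta_j}-t^{j-i}\bigr).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:criterion}
We have $\lambda\eqv{\ell}{m}\mu$ if and only if $D_{\lambda,\ell}=D_{\mu,m}$.
\end{proposition}

\begin{proof}
Collect the factors in \eqref{eq:Weyl} to get $\chi_{\lambda,\ell}=\prod_{n\ge1}\qn{n}^{e_n}$. Then $D_{\lambda,\ell}=\sum_{n\ge1}e_n(t^n+t^{-n})$. By Lemma~\ref{lemma:unique}, each of $\chi_{\lambda,\ell}$ and $D_{\lambda,\ell}$ determines the other.
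\end{proof}

\begin{proposition}\label{prop:expand}
For $\ell\ge\ell(\lambda)-1$ we have
\begin{equation}\label{eq:key}
D_{\lambda,\ell}=\bigl(t^{\ell+1}C_\lambda+\ol{t^{\ell+1}C_\lambda}\bigr)-\bigl(C_\lambda+\ol{C_\lambda}\bigr)-\qn{1}^2\,C_\lambda\ol{C_\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Put $G=B_{\varnothing,\ell}=1+t+\cdots+t^\ell$ and $A=(t-1)t^\ell C_\lambda$. Row $i$ of $[\lambda]$ contributes $t^{\beta_i}-t^{\ell+1-i}$ to $A$, so $B_{\lambda,\ell}=G+A$. Hence $D_{\lambda,\ell}=A\ol{G}+\ol{A}G+A\ol{A}$. Since $t^\ell\ol{G}=G$, we have $A\ol{G}=(t^{\ell+1}-1)C_\lambda$. Since $(t-1)(t^{-1}-1)=-\qn{1}^2$, we have $A\ol{A}=-\qn{1}^2C_\lambda\ol{C_\lambda}$.
\end{proof}

We refer to the three summands of \eqref{eq:key} in the order displayed. The second and third are independent of $\ell$ and are unchanged if $\lambda$ is replaced by $\lambda'$. Concerning the first, every content of $\lambda$ is at least $1-\ell(\lambda)\ge-\ell$, so $t^{\ell+1}C_\lambda\in t\Z[t]$. This lets us use the obvious fact that
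\begin{equation}\label{eq:positive}
\text{if $f,g\in t\Z[t]$ and $f+\ol{f}=g+\ol{g}$, then $f=g$.}
\end{equation}

\begin{remark}\label{remark:hooks}
Comparing \eqref{eq:key} with \eqref{eq:HCF} gives
\[ \sum_{(i,j)\in[\lambda]}\bigl(t^{h_{(i,j)}}+t^{-h_{(i,j)}}\bigr)=C_\lambda+\ol{C_\lambda}+\qn{1}^2C_\lambda\ol{C_\lambda}. \]
This identity is known: it is a one-variable specialization of the formula for the character of the tangent space to the Hilbert scheme of points in the plane at a monomial ideal. See \cite{ES} and \cite[Chapter 5]{Nakajima}.
\end{remark}

\section{Basic properties of pairs of equivalences}\label{sec:basic}

\begin{lemma}\label{lemma:two}
Suppose that $\lambda\eqv{\ell}{m}\mu$ and $\lambda\eqv{\ld}{\md}\mu$, where $(\ell,m)\ne(\ld,\md)$.
\begin{itemize}
\item[(i)] At least one of the two equivalences is prime.
\item[(ii)] If both are prime, then $\ld-\ell=\md-m$.
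\item[(iii)] If $\ld-\ell=\md-m$, then $t^\ell C_\lambda=t^mC_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:criterion}, $D_{\lambda,\ld}-D_{\lambda,\ell}=D_{\mu,\md}-D_{\mu,m}$. On each side the second and third summands of \eqref{eq:key} cancel, so \eqref{eq:positive} gives
\begin{equation}\label{eq:two}
(t^{\ld-\ell}-1)\,t^\ell C_\lambda=(t^{\md-m}-1)\,t^mC_\mu.
\end{equation}
Dividing by $t-1$ and setting $t=1$, we get $(\ld-\ell)|\lambda|=(\md-m)|\mu|$. Hence one of the pairs is strictly greater than the other in both coordinates. The equivalence for the greater pair is prime, proving (i). For (iii), cancel the non-zero factor $t^{\ld-\ell}-1$ from \eqref{eq:two}.

If $\ell\ge\ell(\lambda)$ then $\beta_1-\beta_{\ell+1}=a(\lambda)+\ell>\ell$, so by \eqref{eq:D} the greatest power of $t$ in $D_{\lambda,\ell}$ has exponent $a(\lambda)+\ell$. Therefore, when both equivalences are prime, $\ell-m=a(\mu)-a(\lambda)=\ld-\md$. This proves (ii).
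\end{proof}

\section{Conjugate partitions}\label{sec:conj}

We first find all equivalences between a partition and its conjugate.

\begin{proposition}\label{prop:conj}
Let $\lambda$ have Durfee square of size $R$. Then $\lambda\eqv{\ell}{m}\lambda'$ if and only if $\lambda_i'-\lambda_i=\ell-m$ for $1\le i\le R$.
\end{proposition}

\begin{proof}
The second and third summands of \eqref{eq:key} are the same for $\lambda$ and $\lambda'$. By \eqref{eq:positive}, it follows that $D_{\lambda,\ell}=D_{\lambda',m}$ if and only if $t^{\ell-m}C_\lambda=C_{\lambda'}$. Now apply Proposition~\ref{prop:criterion} and Lemma~\ref{lemma:content}.
\end{proof}

The next result explains why no other partition can occur.

\begin{proposition}\label{prop:quadratic}
If there are two prime equivalences between $\lambda$ and $\mu$, then $\mu=\lambda$ or $\mu=\lambda'$.
\end{proposition}

\begin{proof}
Let $\lambda\eqv{\ell}{m}\mu$ be one of them. By Lemma~\ref{lemma:two}(ii) and (iii), $t^\ell C_\lambda=t^mC_\mu$, and so
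\[ C_\lambda\ol{C_\lambda}=C_\mu\ol{C_\mu}. \]
Thus the equal polynomials $D_{\lambda,\ell}$ and $D_{\mu,m}$ have the same first and third summands in \eqref{eq:key}. Their second summands must also agree:
\[ C_\lambda+\ol{C_\lambda}=C_\mu+\ol{C_\mu}. \]
Therefore $(z-C_\lambda)(z-\ol{C_\lambda})=(z-C_\mu)(z-\ol{C_\mu})$ as polynomials in $z$. Setting $z=C_\mu$ shows that $C_\mu$ is either $C_\lambda$ or $\ol{C_\lambda}=C_{\lambda'}$. By Lemma~\ref{lemma:content}, $\mu$ is either $\lambda$ or $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Suppose that (i) holds. By Lemma~\ref{lemma:two}(i), at most one of the equivalences is not prime. Hence $\mu=\lambda'$ by Proposition~\ref{prop:quadratic}, and then $\EP(\lambda)=\SP(\lambda)'$ by Proposition~\ref{prop:conj} and \eqref{eq:EP}. This is (iii). Next, (iii) implies (ii) by \eqref{eq:EP} and Lemma~\ref{lemma:content}, since conjugation preserves hook lengths. If (ii) holds then \eqref{eq:HCF} gives $\chi_{\lambda,m+d}=\chi_{\mu,m}$ for all large $m$, and so (i) holds.

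Comparing least contents in (ii) gives $d=\ell(\lambda)-\ell(\mu)$. Finally let $\mu=\lambda'$, so that $\lambda_1'-\lambda_1=\ell(\lambda)-\ell(\mu)$. By Proposition~\ref{prop:conj} and \eqref{eq:EP}, we have $\lambda\eqv{\ell}{m}\mu$ if and only if $\EP(\lambda)=\SP(\lambda)'$ and $\ell-m=\ell(\lambda)-\ell(\mu)$. This gives the two remaining claims.
\end{proof}

\section{Multiple equivalences}\label{sec:multiple}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
By Lemma~\ref{lemma:two}(i), (ii) implies (i). By Propositions~\ref{prop:quadratic} and~\ref{prop:conj}, with \eqref{eq:EP}, (i) implies (iii). If (iii) holds then there are infinitely many equivalences, trivially if $\lambda=\mu$ and by Theorem~\ref{thm:conj} otherwise. Hence (iii) implies (ii).

If $\lambda\eqv{n}{n}\mu$ for two values of $n$, then $C_\lambda=C_\mu$ by Lemma~\ref{lemma:two}(iii), and so $\lambda=\mu$ by Lemma~\ref{lemma:content}. The converse is trivial.
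\end{proof}

\section{Complementary partitions}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $\beta_1,\ldots,\beta_r$ be the $\beta$-numbers of $\lambda$ taken with $r$ parts, and put $w=\beta_1=a(\lambda)+r-1$. The $\beta$-number of $\lambda^{\circ r}$ in position $r+1-i$ is $a(\lambda)-\lambda_i+i-1=w-\beta_i$. Hence
\begin{equation}\label{eq:reflect}
B_{\lambda^{\circ r},r-1}=t^w\,\ol{B_{\lambda,r-1}}.
\end{equation}
By \eqref{eq:D} and Proposition~\ref{prop:criterion}, $\lambda\eqv{r-1}{r-1}\lambda^{\circ r}$. If also $\lambda\eqv{\ell}{\ell}\lambda^{\circ r}$ with $\ell\ne r-1$, then $\lambda=\lambda^{\circ r}$ by the last part of Theorem~\ref{thm:multiple}. When $\lambda=\lambda^{\circ r}$ the equivalence is trivial.
\end{proof}

\section{Rectangular equivalences}\label{sec:rect}

The following factorization is an additive counterpart of MacMahon's product formula for plane partitions in an $a\times b\times c$ box; see \cite[\S7.21]{Stanley}.

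\begin{lemma}
For $a,b,c\in\N$ we have
\begin{equation}\label{eq:rect}
D_{(a^b),\,b+c-1}=\frac{\qn{a}\qn{b}\qn{c}\qn{a+b+c}}{\qn{1}^2}.
\end{equation}
\end{lemma}

\begin{proof}
Summing two geometric series gives $C_{(a^b)}=q^{a-b}F$, where $F=\qn{a}\qn{b}/\qn{1}^2=\ol{F}$. By \eqref{eq:key},
\begin{align*}
D_{(a^b),\,b+c-1}
&=F\cdot\bigl(q^{a+b+2c}+q^{-a-b-2c}-q^{a-b}-q^{b-a}-\qn{a}\qn{b}\bigr)\\
&=F\cdot\bigl(q^{a+b+2c}+q^{-a-b-2c}-q^{a+b}-q^{-a-b}\bigr)\\
&=F\cdot\qn{c}\qn{a+b+c}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Deleting a column of length $\ell+1$ lowers every $\beta$-number by $1$, so does not change $D_{\lambda,\ell}$. Since the right-hand side of \eqref{eq:rect} is symmetric in $a$, $b$ and $c$, the `if' direction follows from Proposition~\ref{prop:criterion}.

Conversely, suppose that $D_{\lambda,\ell}=D_{(a^b),\,b+c-1}$. We have $\beta_i-\beta_j=1$ if and only if $j=i+1$ and $\lambda_i=\lambda_{i+1}$. So, by \eqref{eq:D}, the coefficient of $t$ in $-D_{\lambda,\ell}$ is the number of $i\in\{1,\ldots,\ell\}$ with $\lambda_i>\lambda_{i+1}$. For $(a^b)$ the corresponding number is $1$. Hence there is a unique such $i$; call it $b'$. Put $a'=\lambda_{b'}-\lambda_{b'+1}\in\N$ and $c'=\ell+1-b'\in\N$. Deleting the columns of length $\ell+1$ from $\lambda$ leaves $({a'}^{b'})$, so by \eqref{eq:rect},
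\[ \qn{a'}\qn{b'}\qn{c'}\qn{a'+b'+c'}=\qn{a}\qn{b}\qn{c}\qn{a+b+c}. \]
By Lemma~\ref{lemma:unique}, the multisets $\{a',b',c',a'+b'+c'\}$ and $\{a,b,c,a+b+c\}$ are equal. Removing the greatest element from each completes the proof.
\end{proof}

\section{Equal degree equivalences}\label{sec:equal}

Taking $\beta$-numbers identifies the non-empty partitions having at most $\ell$ parts with the $(\ell+1)$-subsets $X$ of $\N_0$ that contain $0$, other than $\{0,\ldots,\ell\}$. Write $B_X=\sum_{x\in X}t^x$. By \eqref{eq:reflect}, complementation sends $X$ to its \emph{reflection} $\max X-X$. By Proposition~\ref{prop:criterion}, the partitions for $X$ and $Y$ are related by $\eqv{\ell}{\ell}$ if and only if $B_X\ol{B_X}=B_Y\ol{B_Y}$. This says that $X$ and $Y$ are \emph{homometric}: they have the same multiset of distances. Theorem~\ref{thm:equal} is therefore a statement about the classical problem of recovering a set from its distances, for which see \cite{LSS,RS}.

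\subsection{Small degrees}
We begin, as in \cite[\S11.1]{PW}, by comparing the greatest distances and the sum of all the distances.

\begin{proof}[Proof of Theorem~\ref{thm:equal}(a)]
Let $X=\{0=x_0<\cdots<x_\ell\}$ and $Y=\{0=y_0<\cdots<y_\ell\}$ be homometric. We must show that they agree up to reflection. The greatest distance is $w=x_\ell=y_\ell$, which settles the case $\ell=1$. Let $2\le\ell\le4$. After reflecting either set if necessary, $x_{\ell-1}\le w-x_1$ and $y_{\ell-1}\le w-y_1$. The second greatest distance is then $w-x_1=w-y_1$, so $x_1=y_1$. When $\ell=4$ the distances in $X$ have sum $4w+2(x_3-x_1)$, so also $x_3=y_3$.

Thus in all cases $X=Z\sqcup\{x\}$ and $Y=Z\sqcup\{y\}$ for some set $Z$ containing $0$ and $w$. The equation $B_X\ol{B_X}=B_Y\ol{B_Y}$ reduces to
\[ (t^x-t^y)\bigl(\ol{B_Z}-t^{-x-y}B_Z\bigr)=0. \]
Either $x=y$ and $X=Y$, or $Z=x+y-Z$. In the second case $x+y=w$ and $Y=w-X$.
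\end{proof}

\subsection{Exceptional equivalences}
For $\ell\ge6$ we reflect one factor of $B_X$, following Rosenblatt and Seymour \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:equal}(b)]
Bloom's sets \cite{Bloom}
\[ \{0,1,4,10,12,17\},\qquad\{0,1,8,11,13,17\} \]
both have distances $1,2,\ldots,13,16,17$, and neither is the reflection of the other. Multiplying both by an arbitrary $k\in\N$ settles the case $\ell=5$.

Let $Q=1-t+t^3$ and $[n]=1+t+\cdots+t^{n-1}$. For $n\ge3$, set $U_n=\{0,\ldots,n+2\}\setminus\{1,2,n\}$ and $V_n=n+2-U_n$. Then
\[ Q\,[n]=1-t^n+t^3[n]=B_{U_n},\qquad t^3\,\ol{Q}\,[n]=t^{n+2}\,\ol{B_{U_n}}=B_{V_n}. \]
In particular $U_3=\{0,4,5\}$ and $V_3=\{0,1,5\}$. Given $\ell\ge6$, take $n=\ell-2\ge4$ and any $k\ge6$, and define
\[ X=U_3\sqcup(k+U_n),\qquad Y=V_3\sqcup(k+V_n). \]
These sets contain $0$ and have $\ell+1$ elements. With $P=[3]+t^k[n]$ we have $B_X=QP$ and $B_Y=t^3\ol{Q}P$, so they are homometric. The set $X$ contains neither $1$ nor $3$. However $1\in Y$, and the reflection of $Y$ contains $U_n$, and so contains $3$. Hence each $k\ge6$ gives an exceptional equivalence, and these are distinct because $\max X=k+n+2$.
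\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloom}
G.~S. Bloom, \emph{A counterexample to a theorem of S.~Piccard}, J. Combin. Theory Ser.~A \textbf{22} (1977), 378--379.

\bibitem{CP}
L.~Cagliero and D.~Penazzi, \emph{A new generalization of Hermite's reciprocity law}, J. Algebraic Combin. \textbf{43} (2016), 399--416; arXiv:1510.01657.

\bibitem{ES}
G.~Ellingsrud and S.~A. Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{87} (1987), 343--352.

\bibitem{EH}
W.~Q. Erickson and M.~Hunziker, \emph{Dimension identities, almost self-conjugate partitions, and BGG complexes for Hermitian symmetric pairs}, arXiv:2301.09744.

\bibitem{FH}
W.~Fulton and J.~Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics, vol.~129, Springer, 1991.

\bibitem{GMSW}
\'A.~Guti\'errez, \'A.~L. Mart\'{\i}nez, M.~Szwej and M.~Wildon, \emph{Modular isomorphisms of $\SL_2(\mathbb{F})$-plethysms for Weyl modules labelled by hook partitions}, arXiv:2509.01490.

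\bibitem{King}
R.~C. King, \emph{Young tableaux, Schur functions and $\mathrm{SU}(2)$ plethysms}, J. Phys.~A \textbf{18} (1985), 2429--2440.

\bibitem{Kumari}
N.~Kumari, \emph{A short bijective proof of dimension identities of Erickson and Hunziker}, arXiv:2305.07806.

\bibitem{LSS}
P.~Lemke, S.~S. Skiena and W.~D. Smith, \emph{Reconstructing sets from interpoint distances}, Discrete and computational geometry, Algorithms Combin., vol.~25, Springer, 2003, pp.~597--631.

\bibitem{Manivel}
L.~Manivel, \emph{An extension of the Cayley--Sylvester formula}, European J. Combin. \textbf{28} (2007), 1839--1842.

\bibitem{MW}
E.~McDowell and M.~Wildon, \emph{Modular plethystic isomorphisms for two-dimensional linear groups}, J. Algebra \textbf{602} (2022), 441--483.

\bibitem{Nakajima}
H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series, vol.~18, American Mathematical Society, 1999.

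\bibitem{PW}
R.~Paget and M.~Wildon, \emph{Plethysms of symmetric functions and representations of $\SL_2(\C)$}, Algebr. Comb. \textbf{4} (2021), 27--68; arXiv:1907.07616.

\bibitem{RS}
J.~Rosenblatt and P.~D. Seymour, \emph{The structure of homometric sets}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 343--350.

\bibitem{Stanley}
R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~2}, Cambridge Studies in Advanced Mathematics, vol.~62, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
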